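\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hgt}{ht}

\title{The Directed Grid Theorem in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Directed Grid Theorem of Kawarabayashi and Kreutzer [STOC, 2015], every digraph has an arboreal decomposition of width at most $f(k)$ or contains a cylindrical grid of order $k$ as a butterfly minor. Campos, Lopes, Maia, and Sau [SIDMA, 2022] showed that one of the two can be found in \textsf{FPT} time with parameter $k$, for a non-elementary $f$. Polynomial bounds on $f$ appeared recently. The best of them, $O(k^{92}\log^{15}k)$, relies on Kakutani's fixed point theorem.

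We give a deterministic algorithm that finds an arboreal decomposition of width $O(k^{90})$ or a cylindrical grid of order $k$, and that runs in \emph{polynomial time even when $k$ is part of the input}. The main new tool is a way of cutting the paths of a minimum-length multicommodity flow in two, which lets a linear program do the work of the fixed point.
\end{abstract}

\section{Introduction}

The Grid Theorem of Robertson and Seymour~\cite{RS} offers an algorithm two things to work with: a tree decomposition of small width, or a large grid minor. To use it one has to find them. For undirected graphs, Chekuri and Chuzhoy~\cite{CC} showed that the width can be polynomial in the order of the grid, and that the grid can be found in randomized polynomial time.

Directed tree-width was introduced by Johnson et al.~\cite{JRST}. Kawarabayashi and Kreutzer~\cite{KK} proved that directed tree-width $f(k)$ forces a cylindrical grid of order $k$ as a butterfly minor, and their proof gives an \textsf{XP} algorithm. Campos, Lopes, Maia, and Sau~\cite{CLMS} turned it into an \textsf{FPT} algorithm, which inherits the non-elementary function $f$ of~\cite{KK}.

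Later work concentrated on $f$. Hatzel et al.~\cite{HKMM} made it elementary. Campos, Ibiapina, Lopes, Nogueira, and Sau~\cite{CILNS} obtained a polynomial of degree $20\,031\,568$, and Luo, Pan, and Zhao~\cite{LPZ} obtained $O(k^{92}\log^{15}k)$. Both polynomial bounds are stated as existence theorems. The first proof starts from a path whose construction in~\cite{CLMS} takes time exponential in $k$. The second starts from a Kakutani fixed point, and no polynomial-time method is known for finding such points in general. Polynomial-time constructions are known for a weaker structure, brambles of constant congestion, once a certificate of large directed tree-width is supplied~\cite{LS,CLNS}.

\medskip
\noindent\textbf{Our approach, results, and techniques.}
We improve the \textsf{FPT} algorithm of~\cite{CLMS} to a deterministic polynomial-time algorithm, with width $O(k^{90})$ (Theorem~\ref{thm:main}). To our knowledge, no polynomial-time algorithm with a polynomial width bound was known. The bound is also slightly better than the existential bound of~\cite{LPZ}.

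The plan is the three-stage plan of~\cite{KK,HKMM,CILNS,LPZ}: find a sequence of well-linked subgraphs, close it into a cycle, and extract the grid. Section~\ref{sec:prelim} states our four intermediate results and combines them.

In Section~\ref{sec:geo} we find the decomposition, or the grid, or two linkages of shortest paths that cross often. The use of minimum-length flows to order the crossings, and of the Local Lemma when crossings are rare, comes from~\cite{LPZ}. There a fixed point is needed to make successive flows fit together. We solve one linear program instead, and cut each path at the last vertex that is heavily used by its source. The second parts have low congestion when grouped by source, and the first parts have low congestion when grouped by \emph{target} (Lemma~\ref{lem:split}).

In Section~\ref{sec:chain} we turn the two linkages into a \emph{chain}, a robust form of the paths of well-linked sets of~\cite{HKMM}. This section is an algorithmic variant of~\cite[Lemmas 2 and 3]{LPZ}, and its counting argument with records and heights is theirs.

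In Section~\ref{sec:close} we obtain return paths that avoid a chain. We use minimal return linkages as in~\cite{KK,HKMM} and reserved paths as in~\cite{CILNS,LPZ}. Because our returns come from a minimum-cost flow that respects the lengths of Section~\ref{sec:geo}, a chain of length four is enough to start from.

In Section~\ref{sec:extract} we extract the grid by a greedy procedure. It is a directed counterpart of the ``many leaves or a long path'' argument of~\cite{CC}, and it closes cycles with monotone subsequences as in~\cite{RRST}. Section~\ref{sec:concl} gives an application and open questions.

Apart from textbook material, the proof assumes only Propositions~\ref{prop:kprt} and~\ref{prop:lll}.

\section{Formal definitions and preliminaries}\label{sec:prelim}

\subsection{Digraphs, flows, and clocks}

The input digraph is $D$, and $n=|V(D)|$. Paths are directed and may have one vertex. Disjoint means vertex-disjoint, and a \emph{linkage} is a set of disjoint paths. A \emph{flow} is a nonnegative weighting of paths. Its \emph{value} is the total weight, and the \emph{load} of a vertex is the weight of the paths containing it.

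Take a random linkage with at most $b$ paths, pad it with empty paths to $b$ members, and pick one member uniformly. We call the result a \emph{$b$-sample} of the random linkage. Integrality of the flow polytope, applied after scaling by $b$ and splitting vertices, gives the following.

\begin{lemma}\label{lem:mix}
Let $P$ be a random path, possibly empty, in an acyclic digraph, that contains each vertex with probability at most $1/b$. There is a random linkage in that digraph whose $b$-sample contains each vertex with the same probability as $P$, and has the same law of the first vertex and the same law of the last vertex. It has polynomial support and can be computed in polynomial time from the arc and end probabilities of $P$.
\end{lemma}

Let $\ell$ be nonnegative rational arc lengths. A \emph{potential} is a function $\pi$ with $\pi(v)-\pi(u)\le\ell(uv)$ for every arc $uv$. The arc is \emph{$\pi$-tight} if equality holds. For positive $\ell$, a linkage is \emph{$\ell$-geodesic} if all its arcs are tight for one potential.

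\begin{definition}[Clocks and marks]
A \emph{clock} for linkages $\cP_1,\cP_2$ is a pair $(\psi,\chi)$ of real functions on $V(D)$ such that, in lexicographic order, $(\psi,\chi)$ is nondecreasing along each path of $\cP_1$ and $(-\psi,\chi)$ is nondecreasing along each path of $\cP_2$. A \emph{cell} is a class of vertices with the same value of $(\psi,\chi)$.

A set of \emph{marks} consists of common vertices of $\cP_1$ and $\cP_2$, at most one for each pair of paths. The \emph{span} of a path is its subpath from its first mark to its last.
\end{definition}

Changing the sign of $\psi$ exchanges the roles of the two linkages.

\begin{lemma}\label{lem:clock}
Two $\ell$-geodesic linkages have a clock whose cells are single vertices.
\end{lemma}
\begin{proof}
Let $\pi_1,\pi_2$ be their potentials. Put $\psi=\pi_1-\pi_2$, and let $\chi$ number the vertices in nondecreasing order of $\pi_2$. Along an arc of $\cP_2$, $\psi$ does not increase and $\chi$ increases. Along an arc of $\cP_1$, either $\psi$ increases, or it is constant and the arc is $\pi_2$-tight.
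\end{proof}

The first result that we quote is the vertex form of the rounding theorem for symmetric directed multicuts.

\begin{proposition}[Klein et al.~\cite{KPRT}]\label{prop:kprt}
Suppose we are given vertex weights $y\ge0$ and $p\ge2$ pairs of distinct vertices, such that every closed walk through both vertices of a pair has weight at least $1$. In polynomial time one can find a set $Z$ of $O(\log^2p)\sum_vy(v)$ vertices such that no pair lies in a strong component of $D\setminus Z$.
\end{proposition}

\begin{proposition}[Chandrasekaran et al.~\cite{CGH}]\label{prop:lll}
Consider independent finite random variables with explicitly given laws, and polynomial-time testable events, each determined by at most six variables. Suppose each event shares a variable with at most $d$ others and has probability at most $(e(d+1))^{-1.01}$. An assignment avoiding all the events can be found deterministically, in time polynomial in $d$ and the size of the input.
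\end{proposition}

\subsection{Arboreal decompositions and cylindrical grids}

An \emph{arboreal decomposition} of $D$ is an arborescence with a \emph{bag} at each node and a \emph{guard} on each arc, all subsets of $V(D)$. The bags partition $V(D)$ into non-empty sets. If $X$ is the guard of an arc and $S$ is the union of the bags below that arc, then $S\cap X=\emptyset$ and no walk in $D\setminus X$ leaves $S$ and comes back. The \emph{width} is the largest size of the union of a bag with its incident guards, minus one.

A \emph{butterfly minor} is obtained from a subgraph by repeatedly contracting an arc that is the only arc leaving its tail or the only arc entering its head. The \emph{cylindrical grid of order $k$} has disjoint cycles $C_1,\dots,C_k$ of length $2k$. For each $j\le 2k$ it has a path through their $j$-th vertices, going from $C_1$ to $C_k$ if $j$ is odd and from $C_k$ to $C_1$ if $j$ is even.

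We work with the following \emph{wall} $H_k$. Take disjoint cycles $C_1,\dots,C_k$ and repeat $k$ times the sequence
\[(1,2),(2,3),\dots,(k-1,k),\ (k,k-1),\dots,(2,1).\]
For each term $(a,a')$ add an arc from $C_a$ to $C_{a'}$, called a \emph{rung}. Every vertex is an end of exactly one rung, and the ends appear on each cycle in the order of the sequence. The wall has $2k(k-1)$ rungs and $6k(k-1)$ arcs, and it is isomorphic to its reverse. Contracting the cycle arcs between consecutive rungs of each monotone run gives the cylindrical grid of order $k$ as a butterfly minor.

\subsection{Chains and the main results}

\begin{theorem}[Main contribution]\label{thm:main}
There is a deterministic algorithm that, given a digraph $D$ and an integer $k\ge2$, either
\begin{enumerate}
\item produces an arboreal decomposition of $D$ of width $O(k^{90})$, or
\item finds a cylindrical grid of order $k$ as a butterfly minor of $D$.
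\end{enumerate}
Its running time is bounded by a fixed polynomial in the size of the input.
\end{theorem}

\begin{definition}[Clusters and chains]
A \emph{cluster of width $W$} is a digraph $S$ with $2W$ disjoint paths, $W$ \emph{in-ports} and $W$ \emph{out-ports}, with the following property. If $I$ is an in-port, $O$ is an out-port, and $X$ is a set of fewer than $W$ vertices missing $I\cup O$, then $S\setminus X$ has a path from $I$ to $O$. The first vertices of the in-ports are the \emph{inputs}, and the last vertices of the out-ports are the \emph{outputs}.

A \emph{chain of width $W$ and length $T$} consists of disjoint clusters $S_1,\dots,S_T$ of width $W$ and, for each $i<T$, a \emph{join}: a linkage of $W$ paths from the outputs of $S_i$ to the inputs of $S_{i+1}$. The joins are disjoint and meet the clusters only in their ends. The inputs of the chain are those of $S_1$, and its outputs are those of $S_T$. A \emph{return} is a path from an output to an input with no internal vertex in the chain.
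\end{definition}

By Menger's Theorem, any $j$ inputs of a cluster can be linked inside it to any $j$ outputs.

The four theorems below are proved in Sections~\ref{sec:geo}--\ref{sec:extract}. In all of them, ``we can find'' means deterministically and in polynomial time.

\begin{theorem}\label{thm:geo}
Let $k$ be sufficiently large, $\delta=1/\lceil k^{2.1}\rceil$, and $b\ge6/\delta$ an integer. We can find an arboreal decomposition of $D$ of width $O(b^2\log^2b)$, or $H_k$ as a butterfly minor, or positive lengths $\ell$ on a strong component of $D$ and two $\ell$-geodesic linkages $\cP_1,\cP_2$ in it, each with at most $b$ paths, such that:
\begin{enumerate}
\item[(i)] at least $\delta b^2$ pairs in $\cP_1\times\cP_2$ meet;
\item[(ii)] if $A$ and $A'$ are sets of $j$ vertices, each lying on $j$ distinct paths of $\cP_i$ for some $i\in\{1,2\}$, then there are $j$ disjoint paths from $A$ to $A'$.
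\end{enumerate}
\end{theorem}

Put $L(T,\delta)=\lceil c\log(2T/\delta)\rceil^{c}$, for a sufficiently large absolute constant $c\in\mathbb N$.

\begin{theorem}\label{thm:chain}
Let $W,T\ge1$, $0<\delta\le1$, $L=L(T,\delta)$, and $n_1,n_2\ge LWT^3/\delta^2$. Suppose we are given linkages $\cP_1,\cP_2$ with at most $n_1$ and $n_2$ paths, at least $\delta n_1n_2$ marks, and a clock with at most $\delta^2n_1n_2/(LT^2)$ marks in each cell. Possibly after exchanging the indices $1$ and $2$, we can find a chain of width $W$ and length $T$ such that:
\begin{enumerate}
\item[(a)] the chain lies in the union of the spans;
\item[(b)] its inputs lie in the spans of distinct paths of $\cP_1$, and these paths avoid the chain before the inputs; its outputs lie in the spans of distinct paths of $\cP_1$, and these paths avoid the chain after the outputs;
\item[(c)] each join consists of subpaths of $\cP_1$, and comes with a linkage of at most $LTn_2$ subpaths of $\cP_2$, disjoint from the clusters and the other joins, such that each path of the join meets at least $\delta n_2/(LT)$ of them.
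\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:close}
For $W\ge3w$, $T\ge1$, and $0<\gamma\le1$ there is an explicit integer
\[h\le WT^5(w/\gamma)^3\log^{O(1)}(4Tw/\gamma)\]
with the following property. Suppose we are given
\begin{itemize}
\item a chain $S_1,\dots,S_4$ of width $h$, such that $D$ has $h$ disjoint paths from its outputs to its inputs;
\item a linkage $\cB$, disjoint from the clusters and the two outer joins, such that each path of the middle join meets at least $d$ paths of $\cB$, where $d\ge\max\{\gamma|\cB|,h\}$;
\item positive lengths $\ell$ for which both $\cB$ and the middle join are $\ell$-geodesic.
\end{itemize}
Then we can find a chain of width $W$ and length $T$ with $w$ disjoint returns.
\end{theorem}

\begin{theorem}\label{thm:extract}
Let $k\ge2$, $w=4k^2$, $W=33k^3$, and $T=65k^5$. Given a chain of width $W$ and length $T$ with $w$ disjoint returns, we can find a subdivision of $H_k$.
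\end{theorem}

\subsection{Finding a cylindrical grid}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A cylindrical grid contains those of smaller order as butterfly minors, so we may assume that $k$ is large. Take $w,W,T$ from Theorem~\ref{thm:extract} and $\delta$ from Theorem~\ref{thm:geo}. Put $L=L(4,\delta)$ and $\gamma=\delta/(16L^2)$. Take $h$ from Theorem~\ref{thm:close}, and put $b=\lceil64Lh/\delta^2\rceil$. Up to powers of $\log k$, we have $h\le k^{3+25+12.3}=k^{40.3}$ and $b\le k^{44.5}$. Hence $b^2\log^2b=O(k^{90})$.

Apply Theorem~\ref{thm:geo}. We are done unless it gives two linkages, and then we restrict $D$ to their strong component. Mark one common vertex for each meeting pair. Lemma~\ref{lem:clock} and Theorem~\ref{thm:chain} give a chain of width $h$ and length $4$. By (b) and (ii), there are $h$ disjoint paths from its outputs to its inputs. By (c), Theorem~\ref{thm:close} applies with $d=\delta b/(4L)$. Theorem~\ref{thm:extract} now gives $H_k$, and hence the grid.
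\end{proof}

\section{Geodesic linkages and arboreal decompositions}\label{sec:geo}

\subsection{A decomposition or a flow}

The first lemma is the recursion of Johnson et al.~\cite{JRST}, also used in~\cite{CLMS}, run with approximate separators as in~\cite{KKK}.

\begin{lemma}\label{lem:flow}
Given $b\ge2$, we can find an arboreal decomposition of width $O(b^2\log^2b)$, or a non-empty set $U$ admitting a random path whose ends are independent and uniform in $U$ and that contains each vertex with probability at most $b^{-2}$.
\end{lemma}
\begin{proof}
Let $t=\lceil Cb^2\log^2b\rceil$ for a large constant $C$. If $n\le t$, use a single bag. Otherwise, for a set $A$ of $t$ vertices, use linear programming to find a maximum flow with both ends in $A$, in which each ordered pair $(u,v)\in A^2$ gets weight $f(u,v)\le t^{-2}$ and each load is at most $1/(8b^2)$.

Suppose the value is at least $0.99$. Let $U$ consist of the vertices of $A$ that send at least $3/(4t)$ and receive at least $3/(4t)$. Then $|U|\ge t/2$. For $u,v\in U$ we have $\sum_z\min\{f(u,z),f(z,v)\}\ge1/(2t)$. Choose $z$ in proportion to these minima, follow the flow from $u$ to $z$ and from $z$ to $v$, and shorten the walk to a path. For uniform $u,v$, each of the two legs contains a given vertex with probability at most $(2t/|U|)/(8b^2)\le1/(2b^2)$. We output $U$.

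Suppose the value is less than $0.99$. Duality gives vertex weights $y\ge0$ with
\[\frac1{8b^2}\sum_vy(v)+\frac1{t^2}\sum_{u,v\in A}\max\{0,1-d_y(u,v)\}<0.99,\]
where $d_y(u,v)$ is the least weight of a path from $u$ to $v$. So at least $t^2/200$ ordered pairs have $d_y\ge1/200$, and at least $t^2/400$ of them consist of distinct vertices. Proposition~\ref{prop:kprt} separates these pairs by a set $Z$ of size $O(b^2\log^2t)\le t/800-1$. Each strong component of $D\setminus Z$ then has at most $(1-1/800)t$ vertices of $A$.

Start with the single bag $V(D)$ and the empty guard. Take an unprocessed leaf with bag $Y$ and guard $X$, where $|X|\le t$ and $Y$ is a strong component of $D\setminus X$ (or $Y=V(D)$ at the root). Run the above on a set $A\supseteq X$. If it gives $Z$, add a vertex of $Y$ to $Z$ and replace the bag by $Y\cap Z$. For each strong component $S$ of $D[Y\setminus Z]$, let $S'$ be the strong component of $D\setminus Z$ containing it, and add a child with bag $S$ and guard $Z\cup(X\cap S')$. This guard has at most $t$ vertices, and deleting it leaves $S$ as a strong component. The processed bag and its guards lie in $X\cup Z$. After at most $n$ steps we have a decomposition of width less than $2t$.
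\end{proof}

\subsection{Cutting the flow into linkages}

Assume that we obtained $U$. It lies in one strong component, and we replace $D$ by that component.

\begin{lemma}\label{lem:split}
We can find positive lengths $\ell$ and the law of a random walk $\omega$, consisting of a \emph{front} path followed by a possibly empty \emph{back} path, such that:
\begin{enumerate}
\item the ends of $\omega$ are independent and uniform in $U$;
\item $\omega$ contains each vertex with probability at most $b^{-2}$;
\item the front and the back are each distributed as a $b$-sample of a random $\ell$-geodesic linkage.
\end{enumerate}
All these laws have polynomial support.
\end{lemma}
\begin{proof}
Among the random paths of Lemma~\ref{lem:flow}, minimize the expected number of vertices. This is a linear program with one arc flow $f_u$ for each source $u\in U$. Let $y\ge0$ be optimal multipliers for the load constraints. Put $\ell(xz)=1+y(z)$, and let $d_\ell$ be the resulting distance. By complementary slackness, $f_u$ uses only arcs that are tight for $d_\ell(u,\cdot)$. In particular its support is acyclic.

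Choose $u$ uniformly. Generate a path from $u$ by the Markov chain that, at each vertex, stops or moves in proportion to $f_u$. Let $p_u(x)$ be the probability, given $u$, that it visits $x$. Call $x$ \emph{heavy} for $u$ if $p_u(x)\ge1/b$; thus $u$ is heavy. The front is the part of the path up to its last heavy vertex $v$. The back is the part strictly after $v$.

Given $u$, the back contains each vertex with probability less than $1/b$. Apply Lemma~\ref{lem:mix} in the support of $f_u$. If the back is non-empty, replace it by the resulting $b$-sample conditioned on having the same first vertex. The last vertex $z$ of the whole path is still uniform in $U$, given $u$. All arcs are still tight for $d_\ell(u,\cdot)$, so the path is a shortest path from $u$ to $z$. Hence its arcs are also tight for $-d_\ell(\cdot,z)$.

We now bound the load of the fronts with a given target $z_0$. Fix $u$ and a heavy vertex $v'$. Given that the Markov chain visits $v'$, the law of $z$ does not depend on the steps before $v'$. Therefore
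\[\Pr[z=z_0\mid u,\text{ a history ending at }v']\le\frac{\Pr[z=z_0\mid u]}{p_u(v')}\le\frac b{|U|}.\]
A vertex $x$ lies in the front exactly when the Markov chain visits $x$ and, at that step or later, a heavy vertex. Stopping at the first such vertex gives
\[\Pr[x\text{ in the front},\ z=z_0\mid u]\le p_u(x)\,b/|U|.\]
The average of $p_u(x)$ over $u$ is at most $b^{-2}$. So, given $z=z_0$, the front contains $x$ with probability at most $1/b$.

For each $z_0$, apply Lemma~\ref{lem:mix} to this conditional law, in the acyclic digraph of arcs tight for $-d_\ell(\cdot,z_0)$. Keep $z$, $v$, and the back. Replace the front by the $b$-sample for $z$ conditioned on ending at $v$. Given $z$, the new first vertex is uniform in $U$. Neither replacement changes the probability that a vertex lies in the front, or in the back, so the three properties hold. The probabilities needed above are computed by dynamic programming in the acyclic supports of the $f_u$.
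\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geo}]
Apply Lemmas~\ref{lem:flow} and~\ref{lem:split}. Compute the probability $p$ that two independent copies of $\omega$ meet.

\emph{Suppose that $p\le20\delta$.} Subdivide each arc of $H_k$ twice. Give each vertex of the subdivision an independent uniform \emph{root} in $U$. Give each arc a \emph{route}, distributed as $\omega$ conditioned on having the two roots as its ends. Each route is determined by its roots and one further variable; a common refinement of the $|U|^2$ conditional laws gives this variable a domain of polynomial size.

For two arcs with no common end, consider the event that their routes meet. It has probability $p$. There are fewer than $18k^2$ arcs, and each shares an end with at most four arcs, itself included. So each event shares variables with at most $144k^2$ others. As $k$ is large, Proposition~\ref{prop:lll} finds routes avoiding all these events.

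For a vertex $x$ of $H_k$, let $B_x$ be the union of the three routes at $x$. The sets $B_x$ are disjoint. For each arc $xx'$ of $H_k$, shorten its middle route to a path from $B_x$ to $B_{x'}$ with no internal vertex in either. These paths are disjoint and meet no other $B_{x''}$. Inside $B_x$, each point of arrival reaches the root of $x$, and the root reaches each point of departure. If $x$ has out-degree one, keep in $B_x$ an in-tree from the arrivals to the departure. Otherwise $x$ has in-degree one, and we keep an out-tree from the arrival to the departures. These trees are butterfly contractible, so we have found $H_k$.

\emph{Suppose that $p>20\delta$.} The \emph{weight} of a path is the probability that $\omega$ meets it. From each front and each back, delete its shortest prefix of weight at least $\delta$ and its shortest suffix of weight at least $\delta$. If the path has weight less than $\delta$, delete all of it. The vertices deleted from one path meet $\omega$ with probability at most $2(\delta+b^{-2})\le4\delta$. Two independent walks have four such paths, so their remaining parts meet with probability greater than $4\delta$. By averaging, two of the trimmed linkages have at least $\delta b^2$ meeting pairs. We find them by trying all pairs. This gives (i).

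For (ii), let $|X|<j\le b$. The walk $\omega$ meets $X$ with probability at most $1/b$. So all but a $2/b$ fraction of the pairs in $U^2$ lie in a common strong component of $D\setminus X$, and some strong component $\Gamma$ contains all but a $2/b$ fraction of $U$. Thus $\omega$ lies in $\Gamma$ with probability at least $1-5/b>1-\delta$, and every path of weight at least $\delta$ meets $\Gamma$. It follows that if an untrimmed path avoids $X$, its trimmed part lies in $\Gamma$. Hence both $A$ and $A'$ meet $\Gamma$, and Menger's Theorem gives (ii).
\end{proof}

\section{From two linkages to a chain}\label{sec:chain}

In this section we prove Theorem~\ref{thm:chain}. Keep exactly $M=\lceil\delta n_1n_2\rceil$ marks. Put
\[K=2W,\quad \Lambda=2T+1,\quad P=2^{10}J\Lambda,\quad q_1=\lceil\delta n_2/P\rceil,\quad q_2=\lceil\delta n_1/P\rceil,\]
where the integer $J=O(\log(2T/\delta))$ is chosen so that $2^J\ge16P^2/\delta$. By the choice of $L$, each cell has at most $q_1q_2/4$ marks.

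\subsection{Choosing windows}

Starting from $V(D)$, we refine a partition into \emph{windows} for $J$ rounds. If $\psi$ is not constant on a window, split it into the parts below, at, and above a median value of $\psi$ on its marks. Otherwise do the same with $\chi$. A window without marks stays as it is.

Every window is an interval in both orders of the clock. So each path meets it in a subpath, and all paths of $\cP_1$ traverse the windows of a given depth in the same order. Along a branch, every step except at most one halves the number of marks, until a cell is reached. Hence each window of depth $J$ has at most $q_1q_2/4$ marks.

On each path of $\cP_i$, form disjoint \emph{groups} of $q_i$ consecutive marks, leaving fewer than $q_i$ over. At most $M/4$ marks are left over in total. The \emph{depth} of a group is the largest depth of a window containing it. In a window of depth $J$ with $z$ marks, at most $(z/q_1)(z/q_2)\le z/4$ marks lie in two groups of depth $J$. So at least $M/2$ marks lie in two groups, one of which has depth less than $J$.

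After exchanging the indices if necessary, there is $j<J$ for which at least $M/(4J)$ marks have their $\cP_1$-group of depth exactly $j$ and their $\cP_2$-group of depth at least $j$. Call these marks \emph{selected}.

From now on, windows are those of depth $j$, and \emph{lines} are the paths of $\cP_1$. A \emph{crosser} is the subpath from the first to the last mark of a $\cP_2$-group of depth at least $j$. The crossers are disjoint, each lies in one window, and there are at most $M/q_2$ of them.

A \emph{visit} is a pair of a line and a window that share a selected mark. There are at most $M/q_1$ visits. Each has at most $2q_1$ selected marks, because a group of depth exactly $j$ straddles one of the two boundaries between the children of its window.

Discard the visits with fewer than $q_1/(8J)$ selected marks. Number the remaining visits along each line, and keep the parity that carries more selected marks overall. The selected marks of the kept visits are \emph{active}. There are at least $M/(16J)$ active marks.

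\subsection{Records and heights}

Each crosser lists the lines of its active marks, in order. In a given window, an ordered pair $(x,y)$ of lines is \emph{good} if at least $W$ crossers of that window list $x$ before $y$, and \emph{bad} otherwise. Bad pairs occur at most $Wn_1M/q_1$ times in all the lists together. Delete every entry that has more than $\beta=64JWn_1/q_1$ bad successors in its list. This deletes at most $M/(64J)$ entries. Goodness continues to refer to the original lists.

Let $m=\lfloor q_2/(64J)\rfloor$. In each window, greedily choose sublists of the shortened lists, each of length $m$, with no line in two of them. Call them \emph{records}. When no more can be chosen, each shortened list has fewer than $m$ entries whose lines are in no record of its window. There are at most $M/(64J)$ such entries. So the visits covered by records carry at least $M/(32J)$ active marks.

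Number the records $R_1,\dots,R_N$ in window order, and put $\Delta=\lceil8n_1/m\rceil$. Then
\begin{equation}\label{eq:par}
Nm\ge\frac M{64Jq_1}\ge8\Lambda n_1,\qquad 64\beta\Lambda\le m,\qquad 8\Delta K\Lambda(1+\ln\Lambda)\le m.
\end{equation}
The last two inequalities hold because $m\ge\delta n_1/(128JP)$ and, by the choice of $L$, both $n_1$ and $n_2$ exceed a large multiple of $J^2P^2W\Lambda(1+\ln\Lambda)/\delta^2$.

Process the records in order. Let $O_i^0$ be the set of lines of $R_i$. For $1\le v\le\Lambda$, consider the sets of $K$ lines of $R_i$ that are contained in some $O_{i'}^{v'}$, with $v'\ge v-1$ and $R_{i'}$ in an earlier window. If there is such a set, let $A_i^v$ be one whose last entry in $R_i$ is as early as possible. Then let $O_i^v$ consist of the lines that come after all of $A_i^v$ in $R_i$ and have at most $K/16$ bad predecessors in $A_i^v$. This takes polynomial time: for each $(i',v')$ we need only try the first $K$ lines of $R_i$ that lie in $O_{i'}^{v'}$.

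\begin{lemma}\label{lem:height}
Some set $A_i^\Lambda$ exists.
\end{lemma}
\begin{proof}
Suppose not. For a line $x$ of $R_i$, let $\hgt_i(x)$ be the largest $v$ such that $x$ comes after all of $A_i^v$, or $0$ if there is none. By construction, $x$ then comes after $A_i^v$ for all $1\le v\le\hgt_i(x)$. Ignore this entry if it is missing from one of the corresponding sets $O_i^v$. Each $v$ accounts for at most $16\beta$ ignored entries of $R_i$. By \eqref{eq:par}, at least $3Nm/4$ entries remain, and we consider only these.

For $i<i'$ and $0\le v<\Lambda$, at most $K$ common lines satisfy $\hgt_i(x)\ge v\ge\hgt_{i'}(x)$. Indeed, such lines lie in $O_i^v$, and records with a common line lie in different windows. The first $K$ of them in $R_{i'}$ form a candidate for $A_{i'}^{v+1}$, so a further one would have height at least $v+1$ in $R_{i'}$. Summing over $v$, we see that for each $a\ge0$ at most $K\Lambda/(a+1)$ common lines satisfy $\hgt_i(x)-\hgt_{i'}(x)=a$.

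Give the entry $x$ of $R_i$ the label $(x,\ \hgt_i(x)+\lfloor i/\Delta\rfloor)$. There are at most $n_1(\Lambda+N/\Delta)$ labels. If entries of $R_i$ and $R_{i'}$ with $i<i'$ have the same label, their heights differ by $a=\lfloor i'/\Delta\rfloor-\lfloor i/\Delta\rfloor$, where $0\le a<\Lambda$. Given $i$ and $a$, there are at most $\Delta$ choices of $i'$. The number of entries is at most the number of labels plus the number of equally labelled pairs. Hence, by \eqref{eq:par},
\[\frac{3Nm}4\le n_1\Lambda+\frac{n_1N}\Delta+N\Delta K\Lambda(1+\ln\Lambda)\le\frac{3Nm}8,\]
a contradiction.
\end{proof}

\subsection{Building the clusters}

Trace back from the set of Lemma~\ref{lem:height}. We get windows $Z_0,\dots,Z_{2T+1}$ in increasing order and sets $X_0,\dots,X_{2T}$ of $K$ lines. The lines of $X_a$ have active marks in both $Z_a$ and $Z_{a+1}$. For $1\le a\le2T$, each line of $X_a$ has at most $K/16$ bad predecessors in $X_{a-1}$, with respect to $Z_a$. For even $a<2T$ we can therefore choose a set $X_a'\subseteq X_a$ of $W$ lines, each with at most $K/4$ bad successors in $X_{a+1}$. Let $X_{2T}'$ be any $W$ lines of $X_{2T}$.

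The cluster $S_i$ is the union of:
\begin{itemize}
\item its in-ports: each line of $X'_{2i-2}$, from its first vertex in $Z_{2i-1}$ to its last mark there;
\item its out-ports: each line of $X'_{2i}$, from its first mark in $Z_{2i}$ to its last vertex there;
\item each line of $X_{2i-1}$, from its first mark in $Z_{2i-1}$ to its last mark in $Z_{2i}$;
\item all crossers in $Z_{2i-1}$ and $Z_{2i}$.
\end{itemize}
Let $x\in X'_{2i-2}$ and $y\in X'_{2i}$. At least $K-K/4-K/16\ge W$ lines $z\in X_{2i-1}$ have $(x,z)$ good in $Z_{2i-1}$ and $(z,y)$ good in $Z_{2i}$. Any set of fewer than $W$ vertices misses one such line $z$, one crosser for $(x,z)$, and one crosser for $(z,y)$. So $S_i$ is a cluster.

Join $S_i$ to $S_{i+1}$ along the lines of $X'_{2i}$. Property (a) holds by construction. Since the lines traverse the windows in order, we have a chain satisfying (b). For (c), take the crossers in the windows strictly between $Z_{2i}$ and $Z_{2i+1}$. There are at most $M/q_2\le LTn_2$ of them. Each path of the join has a visit of the other parity in one of these windows, so it meets at least $q_1/(8J)\ge\delta n_2/(LT)$ of them. This proves Theorem~\ref{thm:chain}.

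\section{Closing a chain}\label{sec:close}

In this section we prove Theorem~\ref{thm:close}. Put
\[\eps=\frac\gamma{10^7w},\quad \delta_0=\frac\eps{32},\quad L=L(T,\delta_0),\quad r=\Bigl\lceil\frac{2LWT^3}{\delta_0^2}\Bigr\rceil,\quad B=\Bigl\lceil\frac{8LT^2}{\delta_0}\Bigr\rceil,\quad h=400Br.\]
We build the new chain in a region near the middle join. Its returns will use $S_1$, $S_4$, and a few reserved paths between them.

\subsection{A backward flow and its cuts}

The \emph{base} is the union of the given chain and $\cB$. Link the inputs to the outputs inside $S_2$ and inside $S_3$. Together with the joins, this gives $h$ disjoint \emph{tracks} from the outputs of $S_1$ to the inputs of $S_4$.

We modify $\ell$ in two steps. First add a large number to the length of every arc that is neither on a track nor in $\cB$. The linkage $\cB$ stays geodesic, and the tracks become geodesic. To see the latter, keep the potential of the middle join on that join and on $\cB$, extend it tightly along the tracks, and set it to zero elsewhere. Second, add to every arc outside the base a number larger than $h$ times the current total length of all arcs.

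Consider the flows with loads at most one that send $r/h$ from each output of $S_4$ and deliver $r/h$ to each input of $S_1$. One exists by hypothesis. Compute such a flow $f$ of minimum total length, with arc values that are multiples of $1/h$. It has value $r$ and acyclic support. By the second modification, $f$ is also optimal for the lengths $\ell_0$ that are $0$ on base arcs and $1$ on all other arcs.

\begin{lemma}\label{lem:cuts}
Let $\pi$ be a potential for $\ell^*\in\{\ell,\ell_0\}$. We can find a function $\psi$ on $V(D)$ with the following properties.
\begin{enumerate}
\item Along an arc used by $f$, $\psi$ does not decrease, and it increases unless the arc is $\pi$-tight.
\item Each set $\{\psi<\theta\}$ or $\{\psi\le\theta\}$ has a computable \emph{cut} of at most $r$ vertices, which contains the tail of every $\pi$-tight arc leaving the set.
\end{enumerate}
\end{lemma}
\begin{proof}
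Duality gives functions $\phi$ and $y\ge0$ with $\phi(v)\le\phi(u)+y(u)+\ell^*(uv)$ for every arc $uv$. Equality holds on the arcs used by $f$, and $y(u)>0$ only if $u$ has load one. Put $\psi=\phi-\pi$. On arcs used by $f$ we have $\psi(v)\ge\psi(u)+y(u)$, strictly unless the arc is $\pi$-tight. On $\pi$-tight arcs we have $\psi(v)\le\psi(u)+y(u)$.

The cut of $\{\psi<\theta\}$ is $\{u:\psi(u)<\theta\le\psi(u)+y(u)\}$, and the other cut is analogous. Each vertex of a cut has load one, and each path of $f$ contains at most one of them. So there are at most $r$.
\end{proof}

\subsection{A region away from the end clusters}

Apply Lemma~\ref{lem:cuts} to $\ell_0$ and $\pi=0$, and call the resulting function $g$. The tight arcs are the base arcs. Let $\theta^-$ be the $(r+1)$-st smallest value of $g$ on the inputs of $S_3$, and $\theta^+$ the $(r+1)$-st largest value on the outputs of $S_2$, counted with multiplicity. Let $X$ be the union of the four cuts at $\theta^-$ and $\theta^+$, so $|X|\le4r$.

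All but $r$ outputs of $S_3$ have $g\le\theta^-$, since otherwise $r+1$ disjoint paths of $S_3$ would leave $\{g\le\theta^-\}$. Similarly, all but $r$ inputs of $S_2$ have $g\ge\theta^+$.

The \emph{ports} of a path between $S_1$ and $S_4$ are the two ports containing its ends. Call a track \emph{good} if it and its ports avoid $X$, it has $g\ge\theta^+$ at the input and $g\le\theta^+$ at the output of $S_2$, and it has $g\ge\theta^-$ at the input and $g\le\theta^-$ at the output of $S_3$. All but $16r$ tracks are good. A good track starts in $\{g\ge\theta^+\}$ and ends in $\{g\le\theta^-\}$. Its part in the middle join lies in the union of the three regions
\[\{g=\theta^-\}\setminus V(S_1\cup S_4),\qquad\{\theta^-<g<\theta^+\},\qquad\{g=\theta^+\}\setminus V(S_1\cup S_4).\]

Discard the paths of $\cB$ that meet $X$, and call the others \emph{blue}. Each good track meets at least $d/2$ blue paths. So for one of the three regions, say $\Omega$, there are $n_2\ge h/4$ good tracks that each meet at least $d/6$ blue paths inside $\Omega$. From now on, only these are called tracks.

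By Lemma~\ref{lem:mix}, $f$ yields a random linkage of $r$ paths in its support, using each output of $S_4$ and each input of $S_1$ as an end with probability $r/h$. In expectation, at most $8r^2/h\le r/2$ of its paths have a port meeting $X$. So we can find $n_1\ge r/2$ disjoint paths in the support of $f$, from outputs of $S_4$ to inputs of $S_1$, whose ports avoid $X$. Call them \emph{rows}. We record two facts.

\begin{enumerate}
\item[(P1)] Each track, row, and blue path meets $\Omega$ in a subpath, possibly empty.
\item[(P2)] A path of $S_4\setminus X$ starting at the end of a track avoids $\Omega$. So does a path of $S_1\setminus X$ ending at the start of a track.
\end{enumerate}
For (P1), tracks and blue paths never leave any of the four sublevel sets. Along a row $g$ is nondecreasing, and the part with a given value of $g$ is a base path, which cannot enter $S_1$ or leave $S_4$. For (P2), the first path stays in $S_4\cap\{g\le\theta^-\}$ and the second stays in $S_1\cap\{g\ge\theta^+\}$.

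\subsection{Light pieces that cross often}

Let $s_i=\lceil\eps n_i\rceil$ for $i=1,2$. In the next lemma we designate some rows and tracks as \emph{survivors}. A \emph{piece} is a subpath, inside $\Omega$, of a row, a track, or a blue path, which is its \emph{parent}. A piece is \emph{light} if it meets at most $s_1$ surviving rows and at most $s_2$ surviving tracks.

\begin{lemma}\label{lem:pieces}
We can find a set of survivors containing at least a third of the rows and a third of the tracks, and two families $\cF_1,\cF_2$ of light pieces with distinct parents, such that:
\begin{enumerate}
\item the parents of $(\cF_1,\cF_2)$ are (rows, tracks), (rows, blue paths), or (tracks, blue paths);
\item $|\cF_2|\ge h/48$, and each member of $\cF_2$ meets at least $\eps\nu/8$ members of $\cF_1$, where $\nu=n_1$ if $\cF_1$ lies on rows and $\nu=n_2$ otherwise;
\item the parent of each blue piece meets at least $\gamma n_2/100$ surviving tracks before the piece, and at least as many after it.
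\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:cuts} to $\ell$ and the potential $\pi$ of the tracks, obtaining $\psi$. Let $\chi$ number the vertices in nondecreasing order of $\pi$. Then $(\psi,\chi)$ increases along rows and $\chi$ increases along tracks.

Sweep $\Omega$ in the order of $(\psi,\chi)$. Initially all rows and tracks are alive. At a common vertex of a living row and a living track, note the pair. A row dies once it is noted with $s_2$ distinct tracks, and a track dies once it is noted with $s_1$ distinct rows. Stop as soon as half of the rows or half of the tracks are dead, or else at the end of $\Omega$. The survivors are the paths still alive.

\emph{Case 1: half of one family dies.} Give each row the piece that was swept while it was alive. These pieces are light, and they form $\cF_1$. At least $\eps n_1n_2/2$ pairs were noted, and each track is in at most $2\eps n_1$ of them. So at least $n_2/8$ tracks are in at least $\eps n_1/4$ noted pairs each.

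Discard those that meet one of the two cuts at the last swept value of $\psi$. At least $n_2/8-2r\ge h/48$ remain. The swept part of a remaining track consists of at most two subpaths, one below that value of $\psi$ and one at it. One of them contains a subpath meeting exactly $\lceil\eps n_1/8\rceil$ members of $\cF_1$. Put this subpath in $\cF_2$. It is light, because the whole swept part of each surviving row belongs to $\cF_1$.

\emph{Case 2: more than half of each family survives.} Then the whole part of each survivor in $\Omega$ is a light piece. There are at least $n_2d/12$ pairs of a surviving track and a blue path that meet in $\Omega$. As $\gamma|\cB|\le d$, at least $d/24\ge h/24$ blue paths meet at least $\gamma n_2/24$ surviving tracks in $\Omega$ each.

Cut the part of each such path in $\Omega$ into three subpaths, each meeting at least $\gamma n_2/100$ surviving tracks. Take the shortest prefix of the middle subpath that meets $s_1$ surviving rows or $s_2$ surviving tracks. It is a light piece. At least half of these pieces stop because of the same family. They form $\cF_2$, and the parts in $\Omega$ of the survivors of that family form $\cF_1$.
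\end{proof}

\subsection{The new chain and its returns}

On each member of $\cF_2$, mark common vertices with exactly $\lceil\eps\nu/8\rceil$ distinct members of $\cF_1$. This gives between $4\delta_0\nu|\cF_2|$ and $8\delta_0\nu|\cF_2|$ marks for the two linkages of parents.

\emph{The clock.} If $\cF_1$ lies on tracks, use Lemma~\ref{lem:clock}. Otherwise apply Lemma~\ref{lem:cuts} to $\ell$ and the potential of the parents of $\cF_2$, and define $\psi,\chi$ as in the last proof. Using quantiles, divide the values of $\psi$ into at most $2B+1$ intervals, each of which is a single value or contains at most a $1/B$ fraction of the marks. Discard the members of $\cF_2$ whose parents meet the cut at one of the boundaries. There are at most $2Br\le|\cF_2|/4$ of them, so three quarters of the marks remain.

Replace $\psi$ by the index of its interval. Replace $\chi$ by $0$ on the intervals that are not single values. This is a clock for the rows and the remaining parents. Each cell is a single vertex or has at most $8\delta_0\nu|\cF_2|/B\le\delta_0^2\nu|\cF_2|/(LT^2)$ marks. Here and below, $|\cF_2|$ denotes the size before discarding.

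\emph{The reserve.} Reserve each surviving row with a probability in $[1/(200s_1),1/(100s_1)]$, and each surviving track with a probability in $[1/(200s_2),1/(100s_2)]$. Make these choices pairwise independent, on a sample space of polynomial size. Keep a mark if:
\begin{itemize}
\item neither of its two pieces meets a reserved path;
\item at least $3w$ rows and at least $3w$ tracks are reserved;
\item when one of its pieces is blue, the parent meets at least $3w$ reserved tracks before the piece and at least $3w$ after it.
\end{itemize}
By lightness, the first condition fails with probability at most $0.04$. Each of the four counts in the other conditions has mean at least $\gamma/(4\cdot10^4\eps)=250w$. By Chebyshev's inequality, each is too small with probability at most $0.02$. Trying all points of the sample space, we find one that keeps at least half of the marks. At least $\delta_0\nu|\cF_2|$ marks remain.

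Apply Theorem~\ref{thm:chain} to the two linkages of parents, with size bounds $\nu$ and $|\cF_2|$, both at least $r/2$. We get a chain $\cC$ of width $W$ and length $T$. By (a), it lies in $\Omega$ and avoids all reserved paths.

\emph{The returns.} By Menger's Theorem, it suffices to find a return of $\cC$ avoiding any given set $Y$ of fewer than $w$ vertices. A maximum flow computation then gives $w$ disjoint returns.

Call a row or a track \emph{intact} if it and its ports avoid $Y$. Fewer than $3w$ rows and fewer than $3w$ tracks fail to be intact. Since $|X\cup Y|<h$, the cluster $S_4$ has a path avoiding $X\cup Y$ from the end of any intact track to the start of any intact row. Likewise $S_1$ has such a path from the end of any intact row to the start of any intact track. By (P2), these paths avoid $\cC$. So all intact reserved paths lie in one strong component $\Gamma$ of $D\setminus(Y\cup V(\cC))$. Moreover, in that digraph the end of every intact row or track reaches $\Gamma$, and its start is reached from $\Gamma$.

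If the outputs of $\cC$ lie on rows or on tracks, one of these paths is intact, as $W\ge3w$. Follow it from the output to its end, and continue to $\Gamma$. If the outputs lie on blue paths, one of these avoids $Y$. After the output it meets at least $3w$ reserved tracks, and hence it meets $\Gamma$. In both cases, by (b), the walk avoids $\cC$ after its first vertex. Symmetrically, $\Gamma$ reaches an input. This gives the required return and proves Theorem~\ref{thm:close}.

\section{Extracting the grid}\label{sec:extract}

In this section we prove Theorem~\ref{thm:extract}. Fix $W$ disjoint paths through the whole chain, and call them \emph{lines}. Choose $4k^2$ \emph{blocks}, each made of $16k^3$ consecutive clusters and the joins between them. Leave a spare cluster between consecutive blocks and at both ends. Through a spare cluster, any $j$ lines can be linked to any $j$ lines, although we cannot prescribe the pairing.

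\subsection{Routers and shifters}

A \emph{router} in a block consists of a \emph{root} line, $2k$ other lines called \emph{leaves}, and a path in the block to each leaf. Each of these paths starts at the first vertex of the root in the block, and meets the leaves only in its last vertex.

A \emph{shifter} in a block consists of lines $x_1,\dots,x_{2w}$ and $2k+1$ paths from $x_1$ to $x_{2w}$, lying in distinct clusters of the block. These paths meet no other lines, and they never \emph{skip}: if $x_j$ is the next line met after a vertex of $x_i$, then $j\le i+1$.

\begin{lemma}\label{lem:router}
In each block we can find a router or a shifter.
\end{lemma}
\begin{proof}
Fix a root line $z$. We maintain disjoint sets $I,F$ of lines, starting with $I=\emptyset$ and $F=\{z\}$. For each line of $I\cup F$ we maintain a path to it from the first vertex of $z$ in the block. This path lies in the part of the block used so far, and apart from its last vertex it meets only lines of $I$.

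While $|F|<2k$, we use the next $2k(2k+2)$ clusters either to find a shifter or to increase $|F|$ by one, adding at most $2w$ lines to $I\cup F$. The block is long enough for all these steps, and we always have $|I\cup F|\le1+4kw$. When $|F|=2k$ we have a router.

In each of these clusters, and for each line $y\notin I\cup F$, take a path from $z$ to $y$. Keep its part from its last vertex on a line of $I\cup F$, and stop it as soon as it has met $2w$ lines. Call the result an \emph{excursion}. Its \emph{word} lists the lines it meets, in order of first contact. The start of an excursion can be reached by following its first line from the earlier clusters.

If some excursion starts on a line of $I$, add the second line of its word to $F$. If two words begin with $x_1,\dots,x_i,y$ and $x_1,\dots,x_i,y'$, where $x_1\in F$ and $y\ne y'$, move $x_1,\dots,x_i$ to $I$ and add $y,y'$ to $F$. In both cases $|F|$ increases by one.

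Otherwise all words start in $F$, and of any two words with the same first line, one is a prefix of the other. Then each cluster has a word of length $2w$. If not, its words would contain every line outside $I\cup F$ but fewer than $4kw$ lines in total, whereas $W>1+8kw$. So some word $x_1,\dots,x_{2w}$ occurs in $2k+2$ clusters. Take an excursion with this word in each of them.

If none of the last $2k+1$ of these excursions skips, they form a shifter. Suppose that one of them passes directly from $x_i$ to $x_j$ with $j>i+1$. Move $x_1,\dots,x_i$ to $I$ and add $x_{i+1},x_j$ to $F$. The first excursion provides the paths to $x_1,\dots,x_{i+1}$. To reach $x_j$, go to $x_i$, follow it to the later cluster, and use the skip.
\end{proof}

So there are $2k^2$ blocks with a router or $2k^2$ blocks with a shifter. In either case each such block will supply at most one rung of $H_k$. The ends of the rungs then appear on the cycles in the correct order.

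\subsection{Many routers}

Reverse all arcs, which is harmless because $H_k$ is isomorphic to its reverse. Each router now has a path $Z_y$ from each leaf $y$ to the last vertex of the root in the block. Fix $k$ returns, the $a$-th going from an output $o_a$ to an input $i_a$. We build $k$ disjoint \emph{strands} in the chain, the $a$-th going from $i_a$ to $o_a$.

Treat the rungs $(a,a')$ of $H_k$ in order. For each, link the current strands to $k$ leaves of the next router. Suppose that strands $a$ and $a'$ arrive on the leaves $y$ and $y'$. Strand $a'$ moves along $Z_{y'}$ to the root, and the other strands stay on their leaves. The rung is the part of $Z_y$ up to its first vertex on $Z_{y'}$.

It remains to bring each strand to its own output, for which we use $k$ more routers. Before the $j$-th of them we have $k+j-1$ disjoint paths: the strands and $j-1$ auxiliary paths. Link them to distinct leaves, continue along these leaves, and start a new auxiliary path at the last vertex of the root. After the last router, link the $k$ auxiliary paths to $o_1,\dots,o_k$, and let $o_{a(j)}$ be the end of the $j$-th. Now divert strand $a(j)$, in the $j$-th router, along the path from its leaf to the root and then along the $j$-th auxiliary path. The strands stay disjoint. With the returns and the rungs, they form a subdivision of $H_k$.

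\subsection{Many shifters}

Let $Q$ be a path of a shifter, and let $p<e$. Write $Q[p,e]$ for its subpath that ends at its first vertex on $x_e$ and starts at the last earlier vertex on $x_p$. Since $Q$ never skips, $Q[p,e]$ meets exactly the lines $x_p,\dots,x_e$, and it meets $x_p$ and $x_e$ only in its ends.

Link the last $w$ lines of each shifter to the first $w$ lines of the next. Do the same from the final shifter to the first one, using the $w$ returns. As $w>(2k-1)^2$, the Erd\H{o}s--Szekeres theorem gives in each of these linkages $2k$ paths that preserve the order of the lines or reverse it. Keep only those paths.

Each shifter now has entry indices $p_1<\dots<p_{2k}\le w$ and exit indices $w<e_1<\dots<e_{2k}$. For $a=2k,2k-1,\dots,1$ in turn, take the next of its last $2k$ paths $Q$. Form a strand that follows $x_{p_a}$, then $Q[p_a,e_a]$, then $x_{e_a}$. While this strand moves, all the others are on lines with indices outside $[p_a,e_a]$. So the strands are disjoint.

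The shifter supplies a rung in either direction between any two neighboring strands. For a rung from strand $a$ to strand $a+1$, use $Q[p_a,p_{a+1}]$, where $Q$ is its first path. For a rung from $a+1$ to $a$, follow $x_{p_{a+1}}$ from the vertex where strand $a+1$ leaves it to the next vertex lying on a strand. That vertex lies on strand $a$, which is the next to move.

Label the strands $1,\dots,2k$ in the first shifter, and carry the labels along the chain. In every shifter they appear in increasing or decreasing order. After a full turn, either every strand $a$ continues as strand $a$, or every strand $a$ continues as strand $2k+1-a$. In both cases strands $1,\dots,k$ lie on $k$ distinct disjoint cycles. Take the rungs of $H_k$ between these strands, one from each shifter, in order. This gives a subdivision of $H_k$ and proves Theorem~\ref{thm:extract}.

\section{Concluding remarks}\label{sec:concl}

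Theorem~\ref{thm:main} can replace the \textsf{FPT} algorithm of~\cite{CLMS} for the Directed Grid Theorem wherever that algorithm is used. As an example, the polynomial Erd\H{o}s--P\'osa bounds for directed cycles of~\cite{CILNS,LPZ} become algorithmic, by the same deduction as in~\cite{CILNS}.

\begin{corollary}
Given a digraph $D$ and an integer $k\ge2$, one can find in polynomial time either $k$ disjoint cycles or a set of $O(k^{91})$ vertices meeting all cycles.
\end{corollary}
\begin{proof}
A cylindrical grid of order $k$ gives $k$ disjoint cycles. Otherwise we have a decomposition of width $O(k^{90})$. Choose a deepest node such that the union $S$ of the bags in its subtree contains a cycle avoiding the vertices deleted so far. Record this cycle, and delete the bag of the node and its incident guards. No remaining cycle meets $S$: it would lie in $S$, and then below a single child. Repeat until $k$ cycles are recorded or no cycle remains.
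\end{proof}

Two questions remain. First, the exponent $90$ is far from the best known lower bound on $f$, which is $\Omega(k^2\log k)$~\cite{RST,CILNS}. Our algorithm loses a factor of two in the exponent in Lemma~\ref{lem:split}, which needs load $b^{-2}$ to produce linkages of size $b$. We do not know whether this loss can be avoided in polynomial time. Second, the algorithm solves multicommodity flow problems exactly. It would be interesting to know whether it can be made to run in time $k^{O(1)}$ times a nearly linear function of the size of $D$.

\end{document}
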